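# Second-order optimal bounds and limit laws for the true and empirical excess risks in heteroscedastic least-squares regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares on a possibly misspecified linear model of dimension $D$, with random design and heteroscedastic, possibly unbounded noise. For every model with a bounded unit envelope and $D=o(n/\ln n)$, we compute to second order, with exact constants, the best upper and lower bounds of confidence $1-n^{-\alpha}$ on the true and empirical excess risks. For $D\gg\ln n$, the optimal relative error of the first-order approximation is $\sqrt{\ln n/D}+D/n$. The fluctuations of both risks match those of a Gaussian quadratic form for $D\ll n^{3/4}$. They remain Gaussian, with an explicit additional variance, for $D\ll n^{4/5}$, and can be Poisson beyond. Both thresholds are sharp.

**Keywords:** least-squares regression, heteroscedasticity, excess risk, misspecification, Wilks phenomenon, moderate deviations.

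## 1 Introduction

The slope heuristics of Birgé and Massart [4] and Arlot and Massart [1] rests on the closeness of the true and empirical excess risks on each model. Saumard [19, Theorem 2] established this closeness in bounded heteroscedastic regression for $(\ln n)^2\lesssim D\lesssim n/(\ln n)^2$. He assumed that the model has a localized basis and that the estimator is consistent in sup-norm, at some rate $R_n$. With probability $1-O(n^{-\alpha})$, the true excess risk is then $(1\pm\varepsilon_n)\mathcal C/n$ and the empirical one is $(1\pm\varepsilon_n^2)\mathcal C/n$. Here $\mathcal C\asymp D$ is an explicit complexity and
$$\varepsilon_n\asymp(\ln n/D)^{1/4}+(D\ln n/n)^{1/4}+\sqrt{R_n}.$$

Navarro and Saumard [16] verified the consistency assumption for strongly localized bases. Saumard [20] used only an envelope bound, for an estimator constrained in sup-norm and $D\le\sqrt n/\ln n$. Mourtada [15] obtained upper bounds in expectation with the sharp leading constant. Concentration of the Gram matrix, as used in [3, 14], reaches $D\ln n\ll n$ under an envelope bound. Combined with Talagrand's inequality, it gives the relative error $\sqrt{\ln n/D}+\sqrt{D\ln n/n}$ for bounded residuals. We regard this last estimate as the benchmark, and do not claim first-order equivalence as new.

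Our subject is the next order. Section 3 of [19] asks for the smallest upper bound and the largest lower bound that hold with probability $1-n^{-\alpha}$. For $\ln n\ll D\ll n/\ln n$, we prove that these bounds, multiplied by $n$, are
$$\mathcal C+b_j\pm2\sqrt{\alpha\operatorname{tr}(\Gamma^2)\ln n}+o\big(\sqrt{D\ln n}+D^2/n\big).\tag{1}$$
The index is $j=1$ for the empirical excess risk and $j=2$ for the true one. The matrix $\Gamma$ and the shifts $b_j=O(D^2/n)$ are explicit. No localized basis or sup-norm consistency is needed, and finitely many moments replace boundedness. A version of (1) holds down to $D=1$.

One might expect both risks, once correctly centered, to fluctuate like a chi-square variable throughout this range, in the spirit of the Wilks phenomenon of Boucheron and Massart [6]. We prove this under the hypotheses of [19], and also when the approximation error is small. In general it is false. A new variance term appears at $D=n^{3/4}$, and asymptotic normality can fail beyond $n^{4/5}$. The exponents $2/3$ and $4/5$ are known from likelihood ratio tests [13, 18], where they reflect the accuracy of the centering. The two transitions found here persist under any centering.

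Section 2 fixes notation and Section 3 describes the method. The theorems are in Section 4. Section 5 applies them to histograms, and Section 6 shows that they are sharp. Section 7 contains the proofs.

## 2 Regression framework and notations

### 2.1 Least squares estimator

Let $\xi_i=(X_i,Y_i)$, $i\le n$, be independent copies of $\xi=(X,Y)\sim P$, with empirical measure $P_n$. Put $s_*(X)=\mathbb E[Y|X]$ and $\sigma^2(X)=\operatorname{Var}(Y|X)$. The model $M\subset L_2(P^X)$ is a linear space with orthonormal basis $(\varphi_k)_{k\le D}$, and $s_M$ is the projection of $s_*$ onto $M$. With $Ks(\xi)=(Y-s(X))^2$, let $s_n$ be any measurable minimizer of $P_nKs$ over $M$.

### 2.2 Excess risks and complexity terms

We study the rescaled excess risks
$$T_1=nP_n(Ks_M-Ks_n),\qquad T_2=nP(Ks_n-Ks_M).$$
To an observation $\xi$ attach
$$u=n^{-1/2}(\varphi_k(X))_{k\le D},\qquad w=Y-s_M(X),\qquad r=(s_*-s_M)(X),\qquad z=wu.$$
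Write $\nu=nP$. Then $\nu(uu^\top)=I$ and $\nu(z)=\nu(ru)=0$. Set
$$G=\sum_iu_iu_i^\top,\qquad\Delta=G-I,\qquad Z=\sum_iz_i,\qquad T_0=|Z|^2.$$
If $(s-s_M)(X)=\langle u,a\rangle$, then $nP(Ks-Ks_M)=|a|^2$ and $nP_n(Ks_M-Ks)=2\langle a,Z\rangle-a^\top Ga$. Hence, for $\theta\in(0,1)$,
$$T_j=Z^\top G^{-j}Z\quad\text{on }\Omega_\theta=\{G\succeq\theta I\}.\tag{2}$$

The first-order quantities are
$$\rho=\operatorname{ess\,sup}|u|^2\ge D/n,\qquad\Gamma=\nu(zz^\top),\qquad\mathcal C=\operatorname{tr}\Gamma,\qquad\mathcal B=\nu(r^2|u|^2).$$
In the notation of [19], $\mathcal C=D\mathcal K_{1,M}^2/4$. The number $\mathcal B\le\mathcal C$ is the part of the complexity due to misspecification.

For the second order, let primes refer to a second integration variable, and define
$$m=\nu(r|u|^2u),\qquad\mu=\langle u,m\rangle,\qquad V^2=n\operatorname{Var}(\mu^2),$$
$$a_1=\nu(w^2|u|^4),\qquad a_2=|m|^2+\iint w^2\langle u,u'\rangle^2|u'|^2\,d\nu\,d\nu'+\iint rr'\langle u,u'\rangle^3\,d\nu\,d\nu',$$
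$$b_1=a_2-a_1,\qquad b_2=3a_2-2a_1.$$
The function $-\mu$ is the usual leading bias of misspecified least squares; see [7].

Cauchy–Schwarz gives $|m|^2\le\rho\mathcal B$. The last integral in $a_2$ equals $|\nu(ru^{\otimes3})|^2$, and it is at most $\rho\mathcal B$ because $2|rr'|\le r^2+r'^2$. Thus $0\le a_1\le\rho\mathcal C$ and $0\le a_2\le3\rho\mathcal C$.

Finally, for each $\theta$ fix a smooth function $f_j$ that vanishes on $(-\infty,\theta/2]$ and satisfies $f_j(\lambda)=\lambda^{-j}$ for $\lambda\ge\theta$. The centers we use are
$$c_j=\mathbb E[Z^\top f_j(G)Z].$$

## 3 Outline of the approach

Bounding $|T_j-T_0|$ by a multiple of $\|\Delta\|T_0$ loses the second order. We instead prove concentration of $Z^\top(f_j(G)-I)Z$ by studying the effect of adding one observation, as in the Efron–Stein method [5].

By Duhamel's formula, this effect is controlled by the functions $\langle u,e^{i\tau G}Z\rangle$. We need their $L_4(P^X)$ norms and their pointwise moments, which can be bounded on every model. These bounds take over the role of sup-norm consistency in [19]. Moreover, the only part of these functions that can be large in $L_4$ is, to leading order, $i\tau e^{i\tau}\mu$. It produces the additional fluctuation $-j^2n(P_n-P)(\mu^2)$.

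The centers are computed by splitting multiplication by $\Delta$ into creation, annihilation and degree-preserving operators. This device is classical for chaos expansions; see [2] for its use in matrix concentration. The term $T_0$ is handled by the martingale method for degenerate $U$-statistics [11]. We also use the standard decoupling by random subsets.

## 4 True and empirical excess risk bounds

### 4.1 Main assumptions

- **(M$_q$)**, for $q\in[4,\infty]$: $\mathbb E[|w|^q|X]\le1$ a.s. For $q=\infty$ this means $|w|\le1$.
- **(H2)** $\sigma(X)\ge\sigma_{\min}>0$ a.s.
- **(H3)** $\rho\le A_3^2D/n$.

The constant $1$ in (M$_q$) is a choice of unit for $Y$. After rescaling, assumption (H1) of [19], that $Y$ and $s_M$ are bounded, implies (M$_\infty$). The localized basis assumption (H4) of [19] is $\|\sum_k|\varphi_k|\|_\infty=O(\sqrt D)$, and it implies the envelope bound (H3).

One refinement uses the following consequence of assumption (H5) of [19].

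- **(H5′)** $\mathbb P(\|s_n-s_M\|_\infty>\eta)=O(n^{-\beta})$ for all $\eta,\beta>0$.

In asymptotic statements, $P$ and $M$ may depend on $n$, while $\alpha,q,\sigma_{\min},A_3$ and $\theta$ are fixed. The letter $L$ denotes constants that depend only on their subscripts.

### 4.2 Theorems

The first theorem is nonasymptotic and uses neither (H2) nor (H3).

**Theorem 1.** *Assume (M$_q$), $n\ge3$ and $\rho\le1$. For $j=1,2$,*
$$|c_j-\mathcal C-b_j|\le L_\theta(\rho^2+n^{-1})\,\mathcal C.\tag{3}$$
*Let $A_+,\beta>0$, $t=n^{(1+\beta)/q}$ and $\ln n\le x\le A_+/\rho$. With probability at least $1-3e^{-x}-2n^{-\beta}-\mathbb P(\Omega_\theta^c)$, for $j=1,2$,*
$$|T_0-\mathcal C|\le L_{A_+}\big(\sqrt{Dx}+x+\sqrt{\rho x}\,xt^2\big),\tag{4}$$
$$|(T_j-c_j)-(T_0-\mathcal C)|\le L_{\theta,A_+}\sqrt{\rho x}\,\big(\sqrt D+xt^2+\rho\mathcal B\big).\tag{5}$$

The best bounds of confidence $1-n^{-\alpha}$ on a random variable $T$ are
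$$C^+(T)=\inf\{C:\mathbb P(T>C)\le n^{-\alpha}\},\qquad C^-(T)=-C^+(-T).$$
Let $\chi_\Gamma=\zeta^\top\Gamma\zeta$, where $\zeta$ is standard Gaussian in $\mathbb R^D$. Our main result is the following.

**Theorem 2.** *Let $\alpha>0$ and $q>4(1+\alpha)$. Assume (M$_q$), (H2) and (H3).*

*(i) Let $\eta\in(0,1)$ and suppose that $\rho\ln(Dn^\alpha)\le1-\eta$. There are $A_0$ and $n_0$, depending only on $\alpha,q,\eta,\sigma_{\min},A_3$, such that for $n\ge n_0$, with probability at least $1-n^{-\alpha}$,*
$$\max_{j=1,2}\Big|\frac{T_j}{\mathcal C}-1\Big|\le A_0\Big(\sqrt{\frac{\ln n}D}+\frac{\ln n}D+\frac Dn\Big).\tag{6}$$

*(ii) If $1\le D=o(n/\ln n)$, then for $j=1,2$,*
$$C^\pm(T_j)=C^\pm(\chi_\Gamma)+b_j+o\big(\sqrt{D\ln n}+\ln n+D^2/n\big).\tag{7}$$

*(iii) If $D=o(n/\ln n)$ and $D/\ln n\to\infty$, then $C^\pm(T_j)$ is given by (1). More precisely,*
$$C^\pm(T_j)=c_j\pm(2+o(1))\sqrt{\alpha\operatorname{tr}(\Gamma^2)\ln n}+O\big(\rho^{3/2}\mathcal B\sqrt{\ln n}\big).\tag{8}$$
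*If (M$_\infty$) and (H5′) also hold, the last term of (8) can be deleted.*

The next theorem identifies the source of that last term. It needs only four moments.

**Theorem 3.** *Assume (M$_4$), $n\ge3$ and $\rho\le1$. Put $\omega=\sqrt{\rho D}+\rho^{5/2}\mathcal B$. For $j=1,2$, there is a random variable $R_j$ such that, on $\Omega_\theta$,*
$$T_j-c_j=(T_0-\mathcal C)-j^2n(P_n-P)(\mu^2)+R_j,\qquad\mathbb ER_j^2\le L_\theta\,\omega(\omega+V).\tag{9}$$
*Suppose also that (H2) holds, $D\to\infty$, $\rho\to0$, $\mathbb P(\Omega_\theta)\to1$ and $\rho^2\mathcal B=o(\sqrt D)$. Then*
$$\frac{T_j-c_j}{\sqrt{2\operatorname{tr}\Gamma^2+j^4V^2}}\Longrightarrow\mathcal N(0,1).\tag{10}$$
*In particular, under (H2) and (H3), the limit (10) holds whenever $D\to\infty$ and $D=o(n^{4/5})$. In that case $c_j$ may be replaced by $\mathcal C+b_j$.*

### 4.3 Some additional comments

**Comparison with [19].** All parts of Theorem 2, including its last sentence, apply under the hypotheses of [19, Theorem 2]. Section 5.4 of [19] suggests that a relative error of about $(D/n)^{1/4}$ is unavoidable for the true excess risk. Inequality (6) shows that $D/n$ suffices for both risks.

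The ratio of the two risks is more concentrated still, because $T_0$ cancels between the two cases of (5). In the setting of Theorem 2(i), with $q=\infty$ and $D\ge(\ln n)^2$, we get $|T_2/T_1-1|=O(D/n+\sqrt{\ln n/n})$ with the same probability.

**The three thresholds.** We have $V\le\rho^{3/2}\mathcal B$. Under (H3), one may therefore center (10) at $\mathcal C$ when $D=o(n^{2/3})$, and drop $V$ when $D=o(n^{3/4})$. Section 6 shows that the exponents $2/3$, $3/4$ and $4/5$ cannot be increased.

Also, $\mathcal B\le A_3^2D\|s_*-s_M\|_2^2$. So if $\|s_*-s_M\|_2^2=O(D^{-1/2})$, then $V$ and the last term of (8) are negligible for all $D=o(n/\ln n)$.

**The range of dimensions.** The usual empty-cell obstruction prevents enlarging the range in Theorem 2(i). Let $M$ consist of the mean-zero histograms on $D+1$ equiprobable cells. Let $Y$ be uniform on $\{1/2,1\}$ and independent of $X$. Then $\rho=D/n$ and $s_M=0$.

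If a cell is empty, some $s\in M$ equals $1/2$ at every design point, so $T_1\ge n/4$. The number of empty cells has mean $\lambda\ge De^{-n/D}$ and variance at most $\lambda$. It is therefore positive with probability at least $\lambda/(1+\lambda)$. This is much larger than $n^{-\alpha}$ when $\rho\ln(Dn^\alpha)\ge1+\eta$.

**What is not claimed.** We do not prove that the condition $q>4(1+\alpha)$ is necessary. Beyond $D=n^{4/5}$, expansion (9) is informative for a given sequence of models only when $\omega=o(\sqrt D+V)$.

## 5 The histogram case

For a partition $\mathcal P$ with $D$ cells, write $p_I=P^X(I)$ and $\gamma_I=\operatorname{Var}(Y|X\in I)$.

**Corollary 4.** *Let $M$ be the space of histograms on $\mathcal P$. Assume that $Y$ is uniformly bounded, that (H2) holds and that $D\min_Ip_I$ is bounded below. If $D/\ln n\to\infty$ and $D=O(n/(\ln n)^2)$, then*
$$C^\pm(T_j)=\sum_I\gamma_I+(j-1)\sum_I\frac{\gamma_I}{np_I}\pm(2+o(1))\Big(\alpha\ln n\sum_I\gamma_I^2\Big)^{1/2}+O(D^3/n^2).$$

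Thus the two risks have the same deviations, and only the true one is shifted at order $D^2/n$. For the piecewise polynomial models of [19], Lemmas 7 and 8 there give (H3) and (H5′). So (8) holds without its last term for them too.

## 6 The case of a spiked basis function

Let $D\ge2$ and $0\le\pi\le1/(2D)$. Let $X$ be uniform on $[0,1]$. Split $[0,1]$ into intervals $I_+,I_-,I_0$ of lengths $(1-\pi)/2$, $(1-\pi)/2$ and $\pi$.

Divide $I_+$ into $D-1$ equal intervals, and let $\varphi_1,\dots,\varphi_{D-1}$ be their normalized, mean-zero Haar functions. Put
$$\varphi_D=\kappa\mathbf 1_{I_+\cup I_-}+\sqrt D\,\mathbf 1_{I_0},\qquad\kappa=\Big(\frac{1-D\pi}{1-\pi}\Big)^{1/2},\qquad Y=\tfrac12\big(\mathbf 1_{I_+}(X)-\mathbf 1_{I_-}(X)+\varepsilon\big),$$
where $\varepsilon$ is an independent random sign.

The $\varphi_k$ are orthonormal, $s_M=0$, $|Y|\le1$, $\sigma=1/2$ and $\sum_k|\varphi_k|\le3\sqrt D$. So assumptions (H1), (H2) and (H4) of [19] hold.

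**Proposition 5.** *Let $D/\ln n\to\infty$, $D=o(n/\ln n)$ and $j\in\{1,2\}$.*

*(i) If $\pi=0$, then $b_j\ge(D-1)^2/(4n)$ and*
$$C^+(T_j)-\mathcal C\ge(1-o(1))\Big(\sqrt{\alpha D\ln n}+\frac{D^2}{4n}\Big).$$

*(ii) If $\pi=1/(2D)$ and $D/n^{3/4}\to\infty$, then $(128n^3/D^5)^{1/2}(T_j-c_j)\Longrightarrow\mathcal N(0,j^4)$.*

*(iii) If $\pi=1/n$ and $D/n^{4/5}\to\infty$, then $4n^2D^{-3}(T_j-c_j)\Longrightarrow j^2(1-\Pi)$, where $\Pi$ is Poisson with mean one.*

Part (i) shows that the rate (6) is optimal for both risks. Part (ii) shows that the scale $\rho^{3/2}\mathcal B$ in (5) is attained. In part (iii), by convergence of types, no centering and scaling gives a nondegenerate Gaussian limit.

For $D\asymp n^{4/5}$, part (ii) and Theorem 2(iii) also show that sup-norm consistency can fail on a model with a localized basis.

## 7 Proofs

### 7.1 Proofs of Sections 5 and 6

**Proof of Corollary 4.** Assumption (H3) is immediate, and (H5′) follows from [19, Lemma 5]. The eigenvalues of $\Gamma$ are the $\gamma_I$. The product $\langle u,u'\rangle$ equals $1/(np_I)$ if both points lie in $I$, and vanishes for points in different cells. Since $r$ has mean zero on each cell, we get $m=0$ and $a_1=a_2=\sum_I\gamma_I/(np_I)$. Apply (3) and Theorem 2(iii). ∎

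**Proof of Proposition 5.** The function $n|u|^2$ equals $\kappa^2+2(D-1)/(1-\pi)$ on $I_+$ and $\kappa^2$ on $I_-$. So $r|u|^2$ is orthogonal to the Haar functions, and
$$\mu=\frac{\kappa(D-1)}{2n}\varphi_D(X).$$

If $\pi=0$, then $\mathbb E[w^2|X]=1/2$. Hence $\Gamma=I/2$, and the middle term of $a_2$ equals $a_1$. It follows that $b_j\ge|m|^2=(D-1)^2/(4n)$, and (1) gives (i).

In general, let $N_0$ be the number of design points in $I_0$. Then
$$n(P_n-P)(\mu^2)=h(N_0-n\pi),\qquad h=\frac{\kappa^2(D-1)^2(D-\kappa^2)}{4n^2},\qquad V^2=h^2n\pi(1-\pi).$$
In case (ii), $V^2\sim D^5/(128n^3)$. In case (iii), $V\sim h\sim D^3/(4n^2)$. In both cases $\sqrt D+\omega=o(V)$. Also $\operatorname{Var}T_0\le3D$ by (12) below, and $\mathbb P(\Omega_\theta)\to1$ by (P3). Hence (9) gives
$$T_j-c_j=-j^2h(N_0-n\pi)+o_{\mathbb P}(V).$$
The normal and Poisson limits of the binomial law finish the proof. ∎

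### 7.2 Proofs of Section 4

The lemmas are in Section 7.3, and the tools (P1)–(P8) are in Section 7.4. The symbol $\lesssim$ hides constants that depend only on $\theta$ and $A_+$. For a random vector $W$, $\|W\|_p$ is the $L_p(\mathbb P)$ norm of $|W|$. We write $\langle u,a\rangle=u^\top a$ also for complex $a$, and set
$$N(a)=\nu(|\langle u,a\rangle|^4)^{1/4},\qquad A_i=u_iu_i^\top-I/n,\qquad Z_k=\sum_{i\le k}z_i.$$
Under (M$_4$) and $\rho\le1$,
$$|r|\le1,\quad\Gamma\preceq I,\quad\nu(|z|^4)\le\rho D,\quad N(a)\le\rho^{1/4}|a|,\quad\|A_i\|\le\rho,\quad n\mathbb EA_i^2\preceq\rho I.\tag{11}$$
For a symmetric matrix $W$ with $\|W\|\le1$, separating diagonal and off-diagonal terms gives
$$\operatorname{Var}(Z_k^\top WZ_k)\le2\operatorname{tr}\Gamma^2+\nu(|z|^4)\le3D.\tag{12}$$
Under (H2), $\Gamma\succeq\sigma_{\min}^2I$.

Let $\bar G$ and $\bar Z$ be the sums defining $G$ and $Z$, restricted to $i<n$. Put $\bar\Delta=\bar G-I$. Split $\bar Z=Z^\sigma+Z^r$, where $Z^r=\sum_{i<n}r_iu_i$.

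Fix $j$, and put $f=f_j$, $g=f-1$ and $F=Z^\top g(G)Z$. The function $g$ is bounded and Lipschitz, and $g(1)=0$. Thus $|g(\bar G)a|\lesssim|\bar\Delta a|$. By (2),
$$(T_j-c_j)-(T_0-\mathcal C)=F-\mathbb EF\quad\text{on }\Omega_\theta.\tag{13}$$
Adding an observation $\xi$ to the first $n-1$ changes $\bar Z^\top g(\bar G)\bar Z$ by
$$\nabla F(\xi)=2w\langle u,g(\bar G)\bar Z\rangle+z^\top g(\bar G)z+\Lambda(\bar Z+z),\tag{14}$$
where $\Lambda(a)=a^\top[f(\bar G+uu^\top)-f(\bar G)]a$.

#### Proof of Theorem 1

*The center.* Since $f^{(4)}$ is bounded, Taylor's formula and Lemma 10 give
$$c_j=\mathcal C-j\,\mathbb E[Z^\top\Delta Z]+\tfrac{j(j+1)}2\mathbb E|\Delta Z|^2+O_\theta(\rho^2\mathcal C).$$
Expand $Z=\sum z_i$ and $\Delta=\sum A_i$. Terms in which some index occurs exactly once have mean zero. This leaves
$$\mathbb E[Z^\top\Delta Z]=a_1-\mathcal C/n,\qquad\mathbb E|\Delta Z|^2=n\mathbb E|A_1z_1|^2+(1-1/n)(a_2-\mathcal C/n).$$
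The three terms of $a_2$ come from the pairings $z_1^\top A_1A_2z_2$, $z_1^\top A_2^2z_1$ and $z_1^\top A_2A_1z_2$, in this order. As $n\mathbb E|A_1z_1|^2\le\rho^2\mathcal C$, we obtain (3).

*Reduction to $|w|\le t$.* There is nothing to do if $q=\infty$. Otherwise, let $U$ be an independent uniform variable on $[0,1]$, and put $E=\{|w|>t\}\cup\{U\le t^{-q}\}$. Then $t^{-q}\le\mathbb P(E|X)\le2t^{-q}$. Define $\tilde w=w$ off $E$, and $\tilde w=\mathbb E[w\mathbf 1_E|X]/\mathbb P(E|X)$ on $E$. The inequalities of Hölder and Jensen give
$$|\tilde w|\le t,\qquad\mathbb E[\tilde w|X]=r,\qquad\mathbb E[\tilde w^4|X]\le1,\qquad0\le\mathbb E[w^2-\tilde w^2|X]\le2t^{2-q}\le2t^2/n.\tag{15}$$

Replacing $w$ by $\tilde w$ changes the sample with probability at most $2n^{-\beta}$. It leaves $\rho$, $\mathcal B$ and $G$ unchanged. Given the design, it affects only the diagonal terms in the expectations defining $\mathcal C$ and $c_j$. These numbers therefore move by $O(Dt^2/n)=O(\rho t^2)$, which (4) and (5) absorb.

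*The bounded case.* Take $p=2x$ and $\ell=t\sqrt p+\sqrt{\rho\mathcal B}$. Lemma 9(a) and Markov's inequality give (4). By (14) and Lemma 6 with $y=0$,
$$|\nabla F|\lesssim|w||\langle u,g(\bar G)\bar Z\rangle|+|z|^2+\int|\langle u,e^{i\tau\bar G}\bar Z\rangle|^2\,\Theta(d\tau).$$
Consequently,
$$\nu((\nabla F)^2)^{1/2}\lesssim|\bar\Delta\bar Z|+\sqrt{\rho D}+\int N(e^{i\tau\bar G}\bar Z)^2\,\Theta(d\tau).$$
Apply Lemma 9(b) and (c) with exponent $2p$. In (c), take for $\psi$ a multiple of $g$, and then $\psi(\lambda)=e^{i\tau\lambda}/(1+|\tau|)$. This yields
$$\|\nu((\nabla F)^2)^{1/2}\|_p\lesssim\sqrt\rho\,(\sqrt D+\ell^2),\qquad\sup_\xi\|\nabla F(\xi)\|_p\lesssim t\sqrt\rho\,\ell+\rho\ell^2.$$
Since $t\sqrt p\le\ell$ and $\rho p\lesssim1$, Lemma 7 with $H=\nabla F$ gives
$$\|F-\mathbb EF\|_p\lesssim\sqrt{\rho p}\,(\sqrt D+\ell^2).$$
Markov's inequality and (13) prove (5). ∎

#### Proof of Theorem 2

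Choose $\beta>\alpha$ with $4(1+\beta)<q$, and put $x=(1+\beta)\ln n$. Then $t\le n^{1/4-\delta}$ for some $\delta>0$. In each part of the theorem, $\rho\to0$ and $\rho x$ is bounded. By (H3),
$$\sqrt{\rho x}\,xt^2=o(\sqrt D).\tag{16}$$

*Part (i).* Choose $\theta$ such that $1-\theta+\theta\ln\theta\ge1-\eta/2$. By (P3),
$$\mathbb P(\Omega_\theta^c)\le D(Dn^\alpha)^{-(1+\eta/2)}\le n^{-\alpha(1+\eta/2)}.$$
Theorem 1, (16) and $|b_j|\le9\rho\mathcal C$ now give $|T_j-\mathcal C|=O(\sqrt{D\ln n}+\ln n+\rho D)$, outside an event of probability $o(n^{-\alpha})$. Divide by $\mathcal C\ge\sigma_{\min}^2D$.

*Part (iii).* Call a sequence of events *negligible* if its probability decays faster than every power of $n$. Since $\rho\ln n\to0$, (P3) shows that $\Omega_{\theta'}^c$ is negligible for every fixed $\theta'<1$. By (5) and (16), outside an event of probability $o(n^{-\alpha})$,
$$T_j-c_j=T_0-\mathcal C+o(\sqrt D)+O(\rho^{3/2}\mathcal B\sqrt{\ln n}).\tag{17}$$
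The truncation (15) changes the sample with probability $o(n^{-\alpha})$. It changes $\mathcal C$ by $o(\sqrt D)$, and $\Gamma$ by $o(1)$ in operator norm. Lemma 12, used with $y$ on either side of $\sqrt{2\alpha}$, therefore gives (8). Formula (1) follows from (3), because $\rho^{3/2}\mathcal B\sqrt{\ln n}=o(\rho D)$.

Now assume (M$_\infty$) and (H5′), and fix $\eta\in(0,1)$. Put
$$a=\bar Z+z,\qquad y=\langle u,(\bar G+uu^\top)^{-1}a\rangle,\qquad H=\nabla F\cdot\mathbf 1\{\bar G\succeq\theta I,\ |y|\le\eta\}.$$
At $\xi=\xi_n$ we have $y=(s_n-s_M)(X_n)$ whenever $G$ is invertible, and $\bar G\succeq G-\rho I$. So the indicator vanishes only on a negligible event. Since $|\nabla F|\lesssim n^2$, the quantity $\mathbb E\nu|\nabla F-H|$ decays faster than every power of $n$.

Where the indicator equals one, $(\bar G+uu^\top)^{-1}a=\bar G^{-1}(a-yu)$. Hence
$$\Lambda(a)=-jy\langle u,\bar G^{-j}a\rangle+(j-1)y^2|\bar G^{-1}u|^2,$$
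and (14) gives
$$|H|\lesssim|\langle u,g(\bar G)\bar Z\rangle|+|u|^2+\eta|\langle u,f(\bar G)\bar Z\rangle|.$$
Let $W=|\bar\Delta\bar Z|+\sqrt{\rho D}+\eta|\bar Z|$. Then $\nu(H^2)^{1/2}\lesssim W$ and $|H|\lesssim\sqrt\rho\,W$. For $p=(2+\alpha)\ln n$, Lemmas 8 and 9(b) give $\|W\|_p\lesssim(\eta+o(1))\sqrt D$.

By Lemma 7, $|F-\mathbb EF|\lesssim(\eta+o(1))\sqrt{Dp}$ outside an event of probability $o(n^{-\alpha})$. As $\eta$ is arbitrary, the last term of (8) can be deleted.

*Part (ii).* By passing to subsequences, we may assume that $D/\ln n\to\infty$ or that $D=O(\ln n)$.

In the first case, note that $\ln\mathbb Ee^{\lambda(\chi_\Gamma-\mathcal C)}=(1+O(\lambda))\lambda^2\operatorname{tr}\Gamma^2$ as $\lambda\to0$. So (P6) gives
$$C^\pm(\chi_\Gamma)=\mathcal C\pm(2+o(1))\sqrt{\alpha\operatorname{tr}(\Gamma^2)\ln n},$$
and (7) follows from (1).

In the second case, (17) still holds, and both $b_j$ and $c_j-\mathcal C$ tend to zero. After truncation, the summands of $Z$ are $O(n^{-1/4})$, and its covariance $\tilde\Gamma$ satisfies $\|\tilde\Gamma-\Gamma\|\to0$. By (P7), there is a coupling with $|Z-\tilde\Gamma^{1/2}\zeta|\le n^{-1/8}$ outside a negligible event. Also, $|\zeta|^2=O(\ln n)$ with probability $1-o(n^{-\alpha})$. Hence $T_j=\chi_\Gamma+o(\ln n)$ with probability $1-o(n^{-\alpha})$.

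Finally, by (P8), in either tail the quantiles of $\sqrt{\chi_\Gamma}$ at levels $n^{-\alpha}/2$ and $2n^{-\alpha}$ differ by $O(1/\sqrt{\ln n})$. The corresponding quantiles of $\chi_\Gamma$ thus differ by $O(1)$. This proves (7). ∎

#### Proof of Theorem 3

*The expansion.* Let $R_j$ be the centered version of $F+j^2\sum_i\mu_i^2$. The identity in (9) is then (13). By Lemma 7,
$$\mathbb ER_j^2\le\mathbb E\nu\big((\nabla F+j^2\mu^2)^2\big).$$
The first two terms of (14) contribute $\lesssim\rho D$, by Lemma 10 and (11).

For the third, apply Lemma 6 with $a=\bar Z+z$ and $y=\mu$. We have
$$|h(\tau)-i\tau e^{i\tau}\mu|\le|\langle u,e^{i\tau\bar G}\bar Z-i\tau e^{i\tau}m\rangle|+|z|,$$
so Lemma 11 gives $\mathbb E\nu(\Xi^4)\lesssim\omega^2$. By Cauchy–Schwarz,
$$\mathbb ER_j^2\lesssim\omega^2+\omega N(m)^2+\rho^2N(m)^4.$$
Moreover, $\rho N(m)^2\le\rho^{5/2}\mathcal B\le\omega$ and $N(m)^4=V^2+|m|^4/n\le V^2+\omega^2$. This proves (9).

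*The limit law.* Put $v^2=2\operatorname{tr}\Gamma^2+j^4V^2$ and $\phi=\mu^2-P\mu^2$. Under the additional hypotheses, $\omega=o(\sqrt D)$, so $R_j=o_{\mathbb P}(v)$. The variance of $\sum_i|z_i|^2$ is at most $\rho D=o(v^2)$. It remains to treat the martingale with differences
$$d_k=2\langle z_k,Z_{k-1}\rangle-j^2\phi_k.$$
Its bracket is
$$\frac4n\sum_kZ_{k-1}^\top\Gamma Z_{k-1}+j^4V^2-\frac{4j^2}n\sum_k\langle\nu(\phi z),Z_{k-1}\rangle.$$
The first term has mean $2(1-1/n)\operatorname{tr}\Gamma^2$ and, by (12), standard deviation $O(\sqrt D)$. The last term has $L_2$ norm $O(V)$, since $|\nu(\phi z)|\le V$. So the bracket is $v^2(1+o_{\mathbb P}(1))$.

By Lemma 8 and the bound $|\phi|\le\rho|m|^2\le\rho^2\mathcal B$,
$$\sum_k\mathbb Ed_k^4\lesssim\max_k\mathbb EN(Z_k)^4+(\rho^2\mathcal B)^2V^2\lesssim\rho D+o(DV^2)=o(v^4).$$
Now (P5) gives (10). The last assertion follows from (P3) and (3). ∎

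### 7.3 Technical lemmas

Throughout this section, (M$_4$) holds, $n\ge3$ and $\rho\le1$. The first two lemmas describe the effect of one observation.

**Lemma 6.** *There is a finite measure $\Theta$ on $\mathbb R$, depending only on $f$ and having all moments, with the following property. For $a\in\mathbb R^D$ and $y\in\mathbb R$, put*
$$h(\tau)=u^\top e^{i\tau\bar G}a,\qquad\Xi^2=\int|h(\tau)-i\tau e^{i\tau}y|^2\,\Theta(d\tau).$$
*Then $|\Lambda(a)+j^2y^2|\lesssim\Xi^2+|y|\Xi+\rho y^2$.*

*Proof.* The function $f$ and all its derivatives lie in $L_2(\mathbb R)$. So $f(\lambda)=\int e^{i\tau\lambda}\hat f(\tau)\,d\tau$, with $\int(1+|\tau|)^k|\hat f(\tau)|\,d\tau<\infty$ for all $k$. Let $\Theta$ have density
$$\tau'\mapsto\int_{|\tau|\ge|\tau'|}(1+|\tau|)|\hat f(\tau)|\,d\tau.$$

The matrices $U_\tau=e^{i\tau\bar G}$ and $U_\tau^+=e^{i\tau(\bar G+uu^\top)}$ are symmetric and unitary. Duhamel's formula reads
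$$U^+_\tau-U_\tau=i\int_0^\tau U_{\tau-\tau'}uu^\top U^+_{\tau'}\,d\tau'=i\int_0^\tau U^+_{\tau-\tau'}uu^\top U_{\tau'}\,d\tau'.$$
Insert the second form into the first, and use $|u^\top U^+_\tau u|\le\rho$. This gives
$$\Big|a^\top(U_\tau^+-U_\tau)a-i\int_0^\tau h(\tau-\tau')h(\tau')\,d\tau'\Big|\le\rho\Big(\int_0^\tau|h|\Big)^2.$$
Define the bilinear form
$$\Phi(h_1,h_2)=i\int\hat f(\tau)\int_0^\tau h_1(\tau-\tau')h_2(\tau')\,d\tau'\,d\tau.$$
By Cauchy–Schwarz, $\Phi$ has norm at most one on $L_2(\Theta)$, and $|\Lambda(a)-\Phi(h,h)|\le\rho\|h\|_{L_2(\Theta)}^2$. For $h_0(\tau)=i\tau e^{i\tau}$,
$$\Phi(h_0,h_0)=\frac16\int(i\tau)^3e^{i\tau}\hat f(\tau)\,d\tau=\frac{f'''(1)}6=-j^2\qquad(j=1,2).$$
Write $h=yh_0+(h-yh_0)$ and expand. ∎

**Lemma 7.** *Let $F$ and $\bar F$ be square integrable symmetric functions of $n$ and $n-1$ observations. Put $\nabla F(\xi)=F(\xi_1,\dots,\xi_{n-1},\xi)-\bar F(\xi_1,\dots,\xi_{n-1})$. Then $\operatorname{Var}F\le\mathbb E\nu((\nabla F)^2)$.*

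*Moreover, let $p\ge2\vee\ln n$ and let $H(\xi)=H(\xi_1,\dots,\xi_{n-1};\xi)$. Then $F-\mathbb EF=S+S'$, where*
$$\|S\|_p\lesssim\sqrt p\,\|\nu(H^2)^{1/2}\|_p+p\sup_\xi\|H(\xi)\|_p,\qquad\mathbb E|S'|\le2\mathbb E\nu|\nabla F-H|.$$

*Proof.* Let $\mathcal F_k=\sigma(\xi_1,\dots,\xi_k)$, $H_k=H((\xi_i)_{i\ne k};\xi_k)$ and $d_k(H)=\mathbb E[H_k|\mathcal F_k]-\mathbb E[H_k|\mathcal F_{k-1}]$. The variable $\bar F((\xi_i)_{i\ne k})$ does not depend on $\xi_k$, so $F-\mathbb EF=\sum_kd_k(\nabla F)$. The variance bound follows by orthogonality.

Take $S=\sum_kd_k(H)$ and $S'=\sum_kd_k(\nabla F-H)$. The bound on $S'$ is immediate. Jensen's inequality gives
$$\|\mathbb E[d_k(H)^2|\mathcal F_{k-1}]\|_{p/2}\le n^{-1}\|\nu(H^2)\|_{p/2},\qquad\|\max_k|d_k(H)|\|_p\le2n^{1/p}\sup_\xi\|H(\xi)\|_p.$$
Since $n^{1/p}\le e$, (P2) concludes the proof. ∎

The next two lemmas give the moments needed for Theorem 1.

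**Lemma 8.** *Let $S=\sum_iy_i$ be a sum of independent centered vectors in $\mathbb R^D$, and let $\Sigma$ be the covariance of $S$. Then*
$$\mathbb EN(S)^4\le\rho\Big(3\operatorname{tr}\Sigma^2+\sum_i\mathbb E|y_i|^4\Big).$$
*If $|y_i|\le b$, $p\ge2$ and $\lambda=\sqrt{p\|\Sigma\|}+pb$, then for every $v\in\mathbb R^D$,*
$$\|\langle v,S\rangle\|_p\lesssim\lambda|v|,\qquad\|S\|_p\lesssim\sqrt{\operatorname{tr}\Sigma}+\lambda,\qquad\|N(S)\|_p\lesssim\|N(S)\|_4+\rho^{1/4}\lambda.$$

*Proof.* For fixed $u$, we have $\mathbb E\langle u,S\rangle^4\le3\rho|\Sigma u|^2+\sum_i\mathbb E\langle u,y_i\rangle^4$. Integrating against $\nu$ gives the first claim. The others are (P1), with $N\le\rho^{1/4}|\cdot|$ for the last one. ∎

**Lemma 9.** *Assume $|w|\le t$ with $t\ge1$, and $2\vee\ln n\le p\le4A_+/\rho$. Put $\ell=t\sqrt p+\sqrt{\rho\mathcal B}$.*

*(a) For $k\le n$ and symmetric $W$ with $\|W\|\le1$,*
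$$\|Z_k^\top WZ_k-\mathbb E[Z_k^\top WZ_k]\|_p\lesssim\sqrt{Dp}+p+\sqrt{\rho p}\,pt^2.$$

*(b) $\|\bar\Delta\bar Z\|_p\lesssim\sqrt\rho\,(\sqrt{\mathcal C}+pt)$.*

*(c) If $\psi:\mathbb R\to\mathbb C$ is $1$-Lipschitz and $|\psi|\le1$, then for every $v\in\mathbb R^D$,*
$$\|\langle v,\psi(\bar G)\bar Z\rangle\|_p\lesssim\ell|v|,\qquad\|N(\psi(\bar G)\bar Z)\|_p\lesssim\rho^{1/4}(D^{1/4}+\ell).$$

*Proof.* Let $a$ be the sum of the $z_i$ over any fixed set of indices. Since $\operatorname{tr}\Gamma^2\le\mathcal C$ and $\nu(|z|^4)\le t^2\mathcal C$, Lemma 8 gives
$$\|\langle v,a\rangle\|_p\lesssim t\sqrt p\,|v|,\qquad\|a\|_p\lesssim\sqrt{\mathcal C}+\sqrt p+pt\sqrt\rho,\qquad\|N(a)\|_p\lesssim\rho^{1/4}\big((t^2\mathcal C)^{1/4}+t\sqrt p\big).\tag{18}$$

(a) The martingale differences are $2z_i^\top WZ_{i-1}+z_i^\top Wz_i-\mathbb E[z_i^\top Wz_i]$. Their bracket is $\lesssim n^{-1}\sum_i|Z_{i-1}|^2+\rho D$. Each has $L_p$ norm $\lesssim t^2\sqrt{\rho p}$. Apply (P2), (18) and $n^{1/p}\le e$.

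(b) For $J\subset\{1,\dots,n-1\}$, put $\Delta_J=\sum_{i\in J}A_i$ and $a_J=\sum_{i<n,\,i\notin J}z_i$. These two sums are independent. We have $\bar\Delta=\sum_{i<n}A_i-I/n$ and $\mathbb E[A_iz_i]=m/n$. Averaging uniformly over $J$ gives
$$\bar\Delta\bar Z-m=\sum_{i<n}\Big(A_iz_i-\frac mn\Big)-\frac{\bar Z+m}n+4\operatorname{Ave}_J\Delta_Ja_J.\tag{19}$$
Note that $A_iz_i=(|u_i|^2-1/n)z_i$. So the first sum has covariance at most $\rho^2\Gamma$ and summands bounded by $2t\rho^{3/2}$. By Lemma 8, the first two terms of (19) have $L_p$ norm $\lesssim\rho(\sqrt{\mathcal C}+t\sqrt p)$. Also, $|m|\le\sqrt{\rho\mathcal C}$.

Next, condition on $a=a_J$ and apply (P1) to $\sum_{i\in J}A_ia$. Its expected norm is at most $\sqrt\rho\,|a|$. Its variance in a unit direction $v$ is at most $N(v)^2N(a)^2\le\sqrt\rho\,N(a)^2$. Unconditionally, $\|A_ia\|_p\le2\|u_i\langle u_i,a\rangle\|_p\lesssim\rho t\sqrt p$. Therefore, by (18),
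$$\|\Delta_Ja\|_p\lesssim\sqrt\rho\,\|a\|_p+\sqrt p\,\rho^{1/4}\|N(a)\|_p+p^{3/2}\rho t\lesssim\sqrt\rho\,(\sqrt{\mathcal C}+pt).$$

(c) We may assume that $\psi$ is real. Given the design, $\psi(\bar G)Z^\sigma$ is a sum of independent centered vectors bounded by $2t\sqrt\rho$. Its covariance is at most $\psi(\bar G)\bar G\psi(\bar G)\preceq\bar G$. Since $\sum_{i<n}|u_i|^4\le\operatorname{tr}\bar G^2$, Lemma 8 gives
$$\mathbb E[N(\psi(\bar G)Z^\sigma)^4\mid X_1,\dots,X_{n-1}]\lesssim\rho\operatorname{tr}\bar G^2.\tag{20}$$
This bound uses only (M$_4$) and $|\psi|\le1$.

By (P3), the operator norm $\|\bar G\|\le\|G\|$ has $L_p$ norm $\lesssim1+\rho(p+\ln D)\lesssim1$. Also, $\operatorname{tr}\bar G^2\le D\|\bar G\|^2$. So Lemma 8, applied conditionally, proves both bounds for $\psi(\bar G)Z^\sigma$.

For the remaining part, write $\psi(\bar G)Z^r=\psi(1)Z^r+R$, with $|R|\le|\bar\Delta Z^r|$. The variable $r$ satisfies the assumptions made on $w$, with $t=1$ and with $\mathcal B$ in place of $\mathcal C$. So (18) controls $Z^r$, and (b) gives $\|R\|_p\lesssim\sqrt\rho\,(\sqrt{\mathcal B}+p)\lesssim\ell$. Conclude with $N(R)\le\rho^{1/4}|R|$. ∎

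The following two lemmas use only four moments.

**Lemma 10.** *We have*
$$\mathbb E|\bar\Delta\bar Z|^2\lesssim\rho\mathcal C,\qquad\mathbb E|\Delta^2Z|^2+|\mathbb E[Z^\top\Delta^3Z]|\lesssim\rho^2\mathcal C,\qquad\|\bar\Delta^2Z^r\|_4\lesssim\rho\|Z^r\|_4.$$

*Proof.* On $L_2(\mathbb P;\mathbb R^D)$, let $E_i$ be integration over $\xi_i$, and put $Q_i=1-E_i$. These are commuting orthogonal projections. Let $\mathcal H_k$ be the eigenspace of $\sum_iQ_i$ for the eigenvalue $k$. Since $E_iA_iE_i=0$, multiplication by $\Delta$ is the sum of
$$\Delta_+=\sum_iQ_iA_iE_i,\qquad\Delta_-=\Delta_+^*,\qquad\Delta_0=\sum_iQ_iA_iQ_i.$$
As $A_i$ commutes with $E_l$ for $l\ne i$, these operators map $\mathcal H_k$ into $\mathcal H_{k+1}$, $\mathcal H_{k-1}$ and $\mathcal H_k$, respectively.

By (11), $\|A_iE_iW\|_2^2\le(\rho/n)\|W\|_2^2$. So for $W\in\mathcal H_k$ and $W'\in\mathcal H_{k+1}$,
$$|\mathbb E\langle W',\Delta_+W\rangle|\le\sum_i\|Q_iW'\|_2\|A_iE_iW\|_2\le\sqrt{(k+1)\rho}\,\|W'\|_2\|W\|_2.$$
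Since $\|A_i\|\le\rho$, the operator $\Delta_0$ has norm at most $k\rho$ on $\mathcal H_k$. Thus multiplication by $\Delta$ has norm $\lesssim\sqrt\rho$ on $\bigoplus_{k\le6}\mathcal H_k$. The same argument applies to $\bar\Delta$, because $1/n\le\rho$. Since $Z,\bar Z\in\mathcal H_1$, both second-moment bounds follow.

A product of three of the operators $\Delta_\pm,\Delta_0$ contributes to $\mathbb E\langle Z,\Delta^3Z\rangle$ only if it preserves the degree. It must then contain $\Delta_0$, and so it contributes $\lesssim\rho^2\mathcal C$.

Finally, the matrices $A_i\otimes I$ and $I\otimes A_i$ obey the same bounds as $A_i$, and $Z^r\otimes Z^r$ has degree at most two. The last claim follows from
$$|\bar\Delta^2Z^r|^4=|(\bar\Delta\otimes I)^2(I\otimes\bar\Delta)^2(Z^r\otimes Z^r)|^2.\qquad∎$$

**Lemma 11.** *For all $\tau\in\mathbb R$, $\ \mathbb EN(e^{i\tau\bar G}\bar Z-i\tau e^{i\tau}m)^4\lesssim(1+|\tau|)^8\omega^2$.*

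*Proof.* By Taylor's formula, the vector equals
$$e^{i\tau\bar G}Z^\sigma+e^{i\tau}Z^r+i\tau e^{i\tau}(\bar\Delta Z^r-m)+R,\qquad|R|\le\tau^2|\bar\Delta^2Z^r|.$$
The first two terms contribute $\lesssim\rho D$, by (20), the bound $\mathbb E\operatorname{tr}\bar G^2\le2D$ and Lemma 8. We have $\mathbb E|Z^r|^4\le3\mathcal B^2+\rho\mathcal B$. So Lemma 10 gives
$$\mathbb EN(R)^4\lesssim\tau^8\rho^5(\mathcal B^2+\rho\mathcal B)\lesssim\tau^8\omega^2.$$

For the third term, it suffices to prove $\|\langle v,\bar\Delta Z^r-m\rangle\|_4\lesssim1$ for unit vectors $v$, because $\nu(|u|^4)\le\rho D$. Use (19) with $r$ in place of $w$. Lemma 8 with $p=4$ handles the first two terms of (19). The same lemma, used conditionally on $\Delta_J$ and then for $\Delta_Jv$, gives
$$\|\langle\Delta_Jv,a_J\rangle\|_4\lesssim\|\Delta_Jv\|_4\lesssim\sqrt\rho.\qquad∎$$

The last lemma gives the exact tail exponent of $T_0$.

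**Lemma 12.** *Assume (H2), (H3) and $|w|\le t$, with $1\le t\le n^{1/4-\delta}$ for a fixed $\delta>0$. If $D/\ln n\to\infty$ and $\rho\ln n\to0$, then for every $y>0$,*
$$\mathbb P\big(\pm(T_0-\mathcal C)>y\sqrt{2\operatorname{tr}(\Gamma^2)\ln n}\big)=n^{-y^2/2+o(1)}.$$

*Proof.* Put $v^2=2\operatorname{tr}\Gamma^2\asymp D$. Call a sequence $R_n$ *small* if $\{|R_n|>\eta\sqrt{\ln n}\}$ is negligible for every $\eta>0$. Adding a small sequence to $(T_0-\mathcal C)/v$ does not affect the claim.

Let $p=\beta\ln n$, with $\beta\ge2$ arbitrary and fixed. By (P1),
$$\Big\|\sum_i|z_i|^2-\mathcal C\Big\|_p\lesssim\sqrt{\rho Dp}+p\rho t^2=o(v).$$
So this diagonal part, divided by $v$, is small.

The remaining part is the martingale with differences $d_k=2\langle z_k,Z_{k-1}\rangle/v$. Its bracket is $4(nv^2)^{-1}\sum_kZ_{k-1}^\top\Gamma Z_{k-1}$, which has mean $1-1/n$. By Lemma 9(a), its $L_p$ distance to $1$ tends to zero. Hence the event that the bracket differs from $1$ by more than $\eta$ is negligible, for every $\eta>0$.

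For each fixed $p'$, Lemma 8 gives $\max_k\|d_k\|_{p'}=O(t^2/\sqrt n)=O(n^{-2\delta})$. Replace $d_k$ by the conditionally centered version of $d_k\mathbf 1\{|d_k|\le n^{-\delta}\}$. The resulting changes in the sum and in the bracket decay in $L_1$ faster than every power of $n$. We may therefore assume that $|d_k|\le2n^{-\delta}$.

Let $S_k=\sum_{i\le k}d_i$, and let $k^*$ be the largest $k\le n$ with $\langle S\rangle_k\le1$. The event $\{k\le k^*\}$ belongs to $\mathcal F_{k-1}$. With an independent standard Gaussian variable $\zeta_0$, put
$$S^*=S_{k^*}+(1-\langle S\rangle_{k^*})^{1/2}\zeta_0.$$
For $\lambda=O(\sqrt{\ln n})$,
$$\ln\mathbb E[e^{\lambda d_k}|\mathcal F_{k-1}]=\tfrac{\lambda^2}2\,\mathbb E[d_k^2|\mathcal F_{k-1}]\,\big(1+O(|\lambda|n^{-\delta})\big).$$
The stopped exponential martingale then gives $\ln\mathbb Ee^{\lambda S^*}=\lambda^2/2+o(1)$. By (P6), $S^*$ has the stated tails.

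Both the bracket of $S_n-S_{k^*}$ and the conditional variance $1-\langle S\rangle_{k^*}$ are at most $|\langle S\rangle_n-1|+4n^{-2\delta}$. So $S_n-S^*$ is small, by (P4) and the Gaussian tail bound. ∎

### 7.4 Probabilistic tools

Here $L$ is a universal constant. For a martingale $S=\sum_kd_k$, the bracket is $\langle S\rangle=\sum_k\mathbb E[d_k^2|\mathcal F_{k-1}]$.

**(P1) Talagrand's inequality in moment form** [10, Proposition 3.1]. Let $S=\sum_iy_i$ be a sum of independent centered vectors in a finite-dimensional space with norm $\mathsf n$. Let $\varsigma^2$ be the largest variance of a linear functional of $S$ of dual norm one. For $p\ge2$,
$$\|\mathsf n(S)\|_p\le L\big(\mathbb E\,\mathsf n(S)+\sqrt p\,\varsigma+p\|\max_i\mathsf n(y_i)\|_p\big).$$

**(P2) The Rosenthal–Burkholder inequality** [17, Theorem 4.1]. For $p\ge2$,
$$\|S\|_p\le L\big(\sqrt p\,\|\langle S\rangle^{1/2}\|_p+p\|\max_k|d_k|\|_p\big).$$

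**(P3) The matrix Chernoff inequality** [21, Theorem 1.1]. The quantity $D\exp(-(1-y+y\ln y)/\rho)$ bounds $\mathbb P(\lambda_{\min}(G)\le y)$ for $0<y<1$. It bounds $\mathbb P(\lambda_{\max}(G)\ge y)$ for $y>1$.

**(P4) Freedman's inequality** [9]. If $|d_k|\le b$, then $\mathbb P(|S|\ge y,\ \langle S\rangle\le v)\le2\exp(-y^2/(2v+2by))$ for all $y,v>0$.

**(P5) The martingale central limit theorem** [12, Corollary 3.1]. For a martingale array, suppose that $\langle S\rangle\to1$ in probability and $\sum_k\mathbb Ed_k^4\to0$. Then $S\Longrightarrow\mathcal N(0,1)$.

**(P6) The Gärtner–Ellis theorem** [8, Theorem 2.3.6]. Suppose that $(\ln n)^{-1}\ln\mathbb Ee^{\lambda\sqrt{\ln n}\,W_n}\to\lambda^2/2$ for all $\lambda\in\mathbb R$. Then $\mathbb P(\pm W_n>y\sqrt{\ln n})=n^{-y^2/2+o(1)}$ for all $y>0$.

**(P7) Zaitsev's coupling** [22]. Let $S$ be a sum of independent centered vectors in $\mathbb R^D$, each of norm at most $b$. For each $y>0$, there is a coupling with a centered Gaussian vector $S'$ of the same covariance such that
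$$\mathbb P(|S-S'|>y)\le LD^{5/2}\exp\big(-y/(LD^{5/2}b)\big).$$

**(P8) Gaussian isoperimetry** [5, Chapter 10]. A $1$-Lipschitz function of a standard Gaussian vector has the law of a nondecreasing $1$-Lipschitz function of one standard Gaussian variable.
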